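\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sun}{{\rm SUN}}
\newcommand{\scn}{{\rm SCN}}
\newcommand{\pre}[1]{{#1_{\rm pre}}}

\begin{document}

\title{Short proofs of nonexistence results for suitable sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of $N$ permutations of $v$ symbols is \textit{$(N,v,t)$-suitable} if, among any $t$ symbols, each one comes first in some permutation. Chan and Jedwab proved that if $N=\lfloor (t+1)^2/4\rfloor+\ell$, where $\ell\ge0$ is fixed and $t$ is large, then the largest possible $v$ is $N+\lfloor t/2\rfloor+2$. Their proof, like a later refinement by Zhang, passes through a chain of reductions to Ramsey's theorem. We give a short, self-contained proof that uses one greedy selection and treats both parities of $t$ together. It applies for $\ell$ up to $\log_3 t-O(1)$, extending Zhang's range by a factor of about six. We also shorten the proof of Chan and Jedwab's exact result for $\ell=0$.
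\end{abstract}


\section{Introduction}
\label{sec:intro}

An \textit{$(N,v,t)$-suitable array}, where $t\le\min(N,v)$, has $N$ rows, each a permutation of the same $v$ symbols, such that for every symbol $\si$ and every set $U$ of $t-1$ other symbols, $\si$ precedes all of $U$ in some row. For instance,
$$
\begin{bmatrix}
1&5&2&3&4\\
2&5&3&4&1\\
3&5&4&1&2\\
4&5&1&2&3
\end{bmatrix}
$$
is $(4,5,4)$-suitable. Suitability survives the addition of a row and, when $v>t$, the deletion of a symbol. One therefore seeks the least $N$ for given $v$ and $t$, or the greatest $v$ for given $N$ and~$t$. The latter is written $\sun(t,N)$.

Dushnik \cite{dushnik} found the least $N$ when $t$ is at least about $2\sqrt v$, and Spencer \cite{spencer} showed that it has order $\log\log v$ for fixed $t\ge3$. Colbourn \cite{colbourn} approached the problem through the quantity
$$
\scn(t,N):=\sun(t,N)-N.
$$
He evaluated it for $N<\lfloor (t+1)^2/4\rfloor$, and obtained a lower bound at the first remaining value of~$N$.

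\begin{theorem}[Colbourn \cite{colbourn}]
\label{thm:colbourn}
\mbox{}
\begin{enumerate}
\item[(i)] $\scn(2s,s(s+1))\ge s+2$ for all $s\ge2$.
\item[(ii)] $\scn(2s+1,(s+1)^2)\ge s+2$ for all $s\ge1$.
\end{enumerate}
\end{theorem}

Chan and Jedwab \cite{chan-jedwab} determined when the second bound is exact: it is not for $s=1,2$, but it is from then on.

\begin{theorem}[Chan and Jedwab {\cite[Theorem~2]{chan-jedwab}}]
\label{thm:exact}
$\scn(2s+1,(s+1)^2)=s+2$ for all $s\ge3$.
\end{theorem}

Their main theorem \cite[Theorem~3]{chan-jedwab} says that, for each fixed $\ell\ge0$, both bounds are exact even after $\ell$ further rows are allowed, once $s$ reaches some threshold $s_0(\ell)$. Our purpose is to give a simpler proof of that theorem, which we obtain in the following explicit form.

\begin{theorem}
\label{thm:main}
Let $\ell$ be a nonnegative integer.
\begin{enumerate}
\item[(i)] $\scn(2s,s(s+1)+\ell)=s+2$ for all $s\ge 3^{\ell+6}+\ell+3$.
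\item[(ii)] $\scn(2s+1,(s+1)^2+\ell)=s+2$ for all $s\ge 3^{\ell+4}+\ell+1$.
\end{enumerate}
\end{theorem}

The closest later work is that of Zhang \cite{zhang}, who made the argument of \cite{chan-jedwab} quantitative and so obtained these equalities for large $s$ and $\ell\le\frac16\log_3 s$. Theorem~\ref{thm:main} covers all $\ell\le\log_3 s-7$. Zhang also showed by construction that the equality in (ii) fails when $\ell$ is a sufficiently large multiple of $\log s$, so the threshold must be exponential in~$\ell$.

The proof in \cite{chan-jedwab} has four stages. A construction reduces even $t$ to odd~$t$. A pigeonhole argument finds many symbols that are never immediately followed, at the start of a row, by any member of one common triple. Two counting lemmas thin out these symbols until no ordered pair of them starts two rows. Finally, Ramsey's theorem \cite{ramsey} is applied with three colors. Zhang's treatment of odd $t$ follows the last three stages.

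We keep two ideas from \cite{chan-jedwab}: to separate the symbols that start the minimum number of rows (here called light) from the rest (heavy), and to play three heavy symbols against the two rows starting $x\,y$ and $y\,x$. The new step is to classify a row by its \textit{leftmost heavy symbol}, wherever that occurs, rather than by its second symbol. Repeated initial pairs then do no harm, and the counting lemmas are not needed. We also let the triple vary with the light symbol, and our count does not depend on the parity of~$t$. What remains is one selection of nested sets, of the kind familiar from the standard proof of Ramsey's theorem that goes back to Erd\H{o}s and Szekeres~\cite{erdos-szekeres}. We carry it out directly, and no proof below relies on an outside result.

Section~\ref{sec:cores} proves the known background, namely the passage to suitable cores and Theorem~\ref{thm:colbourn}. Section~\ref{sec:prelim} sets up light and heavy symbols. Sections~\ref{sec:exact} and~\ref{sec:main}, which are independent of each other, prove Theorems~\ref{thm:exact} and~\ref{thm:main}.


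\section{Suitable cores}
\label{sec:cores}

Let $C$ be an $N\times v$ array whose rows are permutations of the same $v$ symbols. For a symbol $\si$ and a set $T$ of other symbols, let $\pre{C}(\si,T)$ be the set of rows in which every symbol to the left of $\si$ belongs to~$T$. We call $C$ an \textit{$(N,v,t)$-suitable core} if
\begin{equation}
\label{eq:core}
|\pre{C}(\si,T)|\ge t+1-v+|T| \quad\mbox{for all such $\si$ and $T$.}
\end{equation}
Cores and the next proposition are due to Dushnik \cite{dushnik} and Colbourn \cite{colbourn}; the form \eqref{eq:core} and the second half of the proof follow \cite[Section~2]{chan-jedwab}.

\begin{proposition}
\label{prop:core}
Let $N\ge t$ and $v\ge1$. Then $\scn(t,N)\ge v$ if and only if there is an $(N,v,t)$-suitable core.
\end{proposition}

\begin{proof}
The inequality $\scn(t,N)\ge v$ means that there is an $(N,N+v,t)$-suitable array. Taking $S$ to be the complement of $T\cup\set{\si}$, condition \eqref{eq:core} says that each symbol $\si$ precedes each set $S$ of other symbols in at least $t-|S|$ rows.

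Let $A$ be an $(N,N+v,t)$-suitable array. For $i=1,\dots,N$ in turn, let $\al_i$ be the leftmost symbol of row $i$ that is not among $\al_1,\dots,\al_{i-1}$. Delete all the $\al_i$ to obtain~$C$. Suppose that the set $I$ of rows of $C$ in which $\si$ precedes $S$ has size less than $t-|S|$. Then $S\cup\set{\al_i:i\in I}$ has at most $t-1$ elements, so $\si$ precedes it in some row $j$ of~$A$. Thus $j\in I$, and $\si$ precedes $\al_j$ in row $j$, against the choice of~$\al_j$. Hence $C$ is a suitable core.

Conversely, given a suitable core $C$, take new symbols $\al_1,\dots,\al_N$, and place $\al_i$ at the start of row $i$ and at the end of every other row, in any order. Each new symbol precedes all other symbols in its own row. Let $\si$ be an old symbol and let $U$ be a set of $t-1$ other symbols, the old ones forming the set~$S$. Of the at least $t-|S|$ rows in which $\si$ precedes $S$, at most $t-1-|S|$ start with an element of~$U$. In any of the others, $\si$ precedes~$U$.
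\end{proof}

For completeness we verify Colbourn's bounds, claiming no novelty for the construction.

\begin{proof}[Proof of Theorem~\ref{thm:colbourn}]
Put $b=2$ for (i) and $b=1$ for (ii), so that $t=2s+2-b$. Take $v=s+2$ symbols, and let $H$ consist of $b$ of them. Form one row starting $x\,y$ for each ordered pair of distinct symbols with $y\notin H$. This gives $(s+2-b)(s+1)$ rows, the required number. Complete the rows so that, for each $h\in H$ and each pair $\set{x,y}$ not containing $h$, some row starts $x\,y\,h$ or $y\,x\,h$. This is possible because a pair containing $k$ elements of $H$ has $2-k$ rows, and must accommodate $b-k\le 2-k$ symbols~$h$.

A symbol $\si\notin H$ starts $s+1-b=t+1-v$ rows, and $\pre{C}(\si,T)$ also contains the $|T|$ rows starting $x\,\si$ with $x\in T$. A symbol $\si\in H$ starts $t+2-v$ rows, and $\pre{C}(\si,T)$ contains at least $\binom{|T|}{2}\ge|T|-1$ further rows. So \eqref{eq:core} holds, and Proposition~\ref{prop:core} applies.
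\end{proof}


\section{Preliminary results}
\label{sec:prelim}

Throughout this section, $C$ is an $(N,v,t)$-suitable core, and
$$
a=t+1-v,\qquad L=N-va.
$$
Write the number of rows starting with $\si$ as $a+r(\si)$. Taking $T=\emptyset$ in \eqref{eq:core} shows that $r(\si)\ge0$, and counting all the rows gives
\begin{equation}
\label{eq:sum}
\sum_\si r(\si)=L.
\end{equation}
Call $\si$ \textit{light} if $r(\si)=0$, and \textit{heavy} otherwise. By \eqref{eq:sum}, at most $L$ symbols are heavy.

\begin{lemma}
\label{lem:row}
If $\si\notin T$ and $|T|>r(\si)$, then some row starts with one or more elements of $T$ followed by~$\si$.
\end{lemma}

\begin{proof}
The set $\pre{C}(\si,T)$ has at least $a+|T|$ rows, of which only $a+r(\si)$ start with~$\si$.
\end{proof}

In particular, for distinct light symbols $x$ and $y$, some row starts $x\,y$. Choose one such row $M(x,y)$ for each ordered pair, and call the chosen rows \textit{marked}. The \textit{label} of a row is its leftmost heavy symbol.

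\begin{lemma}
\label{lem:three}
Suppose that $t\le 2v-5$, that there are $b$ heavy symbols, and that $x$ is light. Then at most $b-3$ unmarked rows start with~$x$. Consequently $b\ge 3$, and there is a set $F(x)$ of three heavy symbols, none of which labels an unmarked row starting with~$x$.
\end{lemma}

\begin{proof}
The symbol $x$ starts $a\le v-4$ rows, and $v-b-1$ of them are marked. The at most $b-3$ others use at most $b-3$ of the $b$ labels.
\end{proof}


\section{Proof of Theorem~\ref{thm:exact}}
\label{sec:exact}

Two of the three cases in \cite[Section~5]{chan-jedwab} are retained here. Lemma~\ref{lem:three} excludes the third, and a count of second entries shortens the case of four heavy symbols.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:colbourn} and Proposition~\ref{prop:core}, it is enough to rule out an $((s+1)^2,s+3,2s+1)$-suitable core $C$ with $s\ge3$. Such a core has $a=s-1$ and $L=4$. Some symbol is therefore light, and by Lemma~\ref{lem:three} the number of heavy symbols is three or four.

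\begin{description}
\item[Case 1] There are three heavy symbols $h_1,h_2,h_3$, with $r(h_1)=r(h_2)=1$ and $r(h_3)=2$.

By Lemma~\ref{lem:three}, every row starting with a light symbol is marked. For distinct light $x$ and $y$, Lemma~\ref{lem:row} with $T=\set{x,y}$ then shows that $h_1$ and $h_2$ each label one of $M(x,y)$ and $M(y,x)$. So $h_3$ labels no row starting with a light symbol. But there are $s\ge3$ light symbols, and Lemma~\ref{lem:row}, applied to $h_3$ and three of them, produces such a row.

\item[Case 2] There are four heavy symbols, each with $r=1$.

For distinct symbols $x$ and $y$, the $s+1$ sets $\pre{C}(\si,\set{x,y})$ with $\si\ne x,y$ are disjoint, and each contains at least $s+1$ of the $(s+1)^2$ rows. Each therefore contains exactly $s+1=a+2$ rows, so at most $2-r(\si)$ rows start $x\,\si$ or $y\,\si$. It follows that a heavy symbol is second in at most one row. If $\si$ is light, then each pair $x\,\si$ starts at least one row by Lemma~\ref{lem:row}, and hence exactly one; so $\si$ is second in $s+2$ rows. Counting the rows by their second entries gives $(s+1)^2\le(s-1)(s+2)+4$, which is false for $s>1$. \qedhere
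\end{description}
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Both parts of Theorem~\ref{thm:main} come from a single bound.

\begin{proposition}
\label{prop:bound}
If there is an $(N,v,t)$-suitable core with $t\le2v-5$, then $v<3^L+L$, where $L=N-v(t+1-v)$.
\end{proposition}

\begin{proof}
Suppose that $v\ge3^L+L$, so that the set $P_0$ of light symbols has size at least~$3^L$. For $i=0,1,\dots,L$ in turn, choose $x_i\in P_i$. For each other $y\in P_i$, one of the three symbols of $F(x_i)$ labels neither of the two rows $M(x_i,y)$ and $M(y,x_i)$. We may therefore choose $h_i\in F(x_i)$ so that the set
$$
P_{i+1}=\set{y\in P_i\setminus\set{x_i}:\ \mbox{$h_i$ labels neither $M(x_i,y)$ nor $M(y,x_i)$}}
$$
has size at least $(|P_i|-1)/3$. Since sizes are integers, induction gives $|P_i|\ge3^{L-i}$ for $i\le L$. Thus every step can be carried out, and $x_0,\dots,x_L$ are distinct.

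By \eqref{eq:sum}, some heavy symbol $h$ occurs more than $r(h)$ times among the $L+1$ symbols $h_0,\dots,h_L$. Let $T=\set{x_i:h_i=h}$. By Lemma~\ref{lem:row}, some row starts with one or more elements of $T$ followed by~$h$. This row has label $h$, and its first symbol is some $x_i\in T$. Because $h\in F(x_i)$, the row is marked. Its second symbol is therefore light, so it precedes $h$ and is some $x_j\in T$. Hence $h=h_i=h_j$ labels $M(x_i,x_j)$. This contradicts $x_j\in P_{i+1}$ if $i<j$, and $x_i\in P_{j+1}$ if $j<i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding rows preserves suitability, so Theorem~\ref{thm:colbourn} gives the lower bound $s+2$ in both parts. By Proposition~\ref{prop:core}, it remains to exclude a suitable core with $v=s+3$. In both parts $t\le2s+1=2v-5$, and the value of $L$ is
\begin{align*}
s(s+1)+\ell-(s+3)(s-2)&=\ell+6 \quad\mbox{in (i)},\\
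(s+1)^2+\ell-(s+3)(s-1)&=\ell+4 \quad\mbox{in (ii)}.
\end{align*}
In each part the hypothesis on $s$ says that $v\ge3^L+L$, so Proposition~\ref{prop:bound} shows that there is no such core.
\end{proof}

When $t\le2v-6$, the count in Lemma~\ref{lem:three} allows $F(x)$ to have four elements. Each $y$ excludes at most two of them, so we can arrange that $|P_{i+1}|\ge(|P_i|-1)/2$. The same proof therefore gives Theorem~\ref{thm:main}~(i) with $2^{\ell+6}$ in place of~$3^{\ell+6}$.

A selection of Ramsey type is to be expected in any proof. Zhang \cite[Section~4]{zhang} builds an $((s+3)(s-1)+3k,s+3,2s+1)$-suitable core, for $k\ge3$, from any three-coloring of the edges of $K_s$ with no monochromatic $K_{k+1}$. Theorem~\ref{thm:main}~(ii) thus implies the three-color Ramsey theorem for graphs.


\section{Open problems}

Let $s_0(\ell)$ now denote the least threshold for which the equality in Theorem~\ref{thm:main}~(ii) holds. Chan and Jedwab \cite{chan-jedwab} asked for its value and its rate of growth, and the following parts of that question are not settled here.

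\begin{enumerate}
\item
Theorem~\ref{thm:main} gives $\limsup_{\ell\to\infty} s_0(\ell)^{1/\ell}\le3$, while Zhang's construction gives $\liminf_{\ell\to\infty} s_0(\ell)^{1/\ell}>1$. Does the limit exist, and what is it?

\item
Examples in \cite{chan-jedwab} show that $s_0(1)\ge5$, and it is stated there that $s_0(1)\le15$. What is the exact value? Can the count of second entries in Section~\ref{sec:exact} be adapted to find it?
\end{enumerate}


\end{document}
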